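# Representation of Complex Networks: Invertibility of Hierarchical Measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

A set of measurements represents a network when the network can be recovered from it. This article shows that the sizes of the rings around the vertices, also known as distance sequences, represent almost all networks with a prescribed non-constant degree distribution, provided the degrees are bounded and at least three. For $N$ vertices, a number of rings of order $\sqrt{\ln N}$ is sufficient, and no other graph of any kind gives the same measurements. This depth is optimal within a factor $\sqrt2$, even if the other standard hierarchical measurements are also supplied. Related issues covered here comprise the inversion of the measurements in polynomial time, the recovery of all but an arbitrarily small fraction of the edges of scale-free networks with finite degree variance, and the asymptotic optimality of ring sizes as features for Bayesian classification.

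**Contents.** 1 Introduction · 2 Basic Concepts · 3 Generalized Random Graphs · 4 Rings and Cycles · 5 Perturbation Analysis · 6 Minimum Depth · 7 Network Reconstruction · 8 Scale-free Networks · 9 Measurement Selection and Network Classification · 10 Concluding Remarks

## 1 Introduction

The characterization of complex networks usually proceeds by mapping each network into a vector of measurements. In their survey, Costa, Rodrigues, Travieso and Villas Boas [1] call this mapping a *representation* when it is invertible, and give the adjacency matrix as an example. They leave open whether the measurements used in practice have this property. They also report that the category assigned to a real network can change with the chosen measurements, and that no mathematical procedure is available for making the choice.

Among the richest descriptors in that survey are the *hierarchical measurements*, obtained from the concentric rings around each vertex [2]. Their discriminative power has been investigated numerically [3], and ring sizes are also the basis of network portraits [4]. In graph theory the ring sizes of a vertex form its *distance sequence*. These sequences do not determine every graph, as Slater [5] showed for trees. Bollobás [6] proved that they distinguish the vertices of almost every regular graph. That result gives each vertex a name, but does not say which vertices are adjacent.

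Positive reconstruction results have been obtained for other kinds of data. In *shotgun assembly* one is given the whole subgraph within a certain distance of each vertex [7], and the radius needed for sparse Erdős–Rényi graphs was found by Ding, Jiang and Ma [8]. Liu and Siemons [9], building on O'Rourke and Touri [10], showed that almost all dense graphs are determined by the numbers of walks of every length from each vertex. Verbitsky and Zhukovskii [11] showed that three such numbers already distinguish the vertices. Walk counts obey an exact linear recurrence in every graph. Ring sizes do not, because they depend on how paths overlap. To our knowledge, no previous result shows that distance sequences determine a random network.

The present article proves that they do, for generalized random graphs, and that very short sequences are enough. The least sufficient depth lies asymptotically between

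$$2\sqrt{\frac{\rho\ln N}{\ln\theta}}\qquad\text{and}\qquad 2\sqrt{\frac{2\rho\ln N}{\ln\theta}},$$

where $\theta$ is the branching factor and $\rho$ is the density of the densest subgraph. This is far below the diameter, which has order $\ln N$. The resulting feature vector occupies $O(N\ln N)$ bits, the same order as a list of the edges.

The article starts with the notation, the model and the main theorem. It then derives an identity which bounds the number of vertices on short cycles in any graph with the given measurements. This identity is combined with an analysis of rewirings to prove invertibility, and a counting argument gives the lower bound. Reconstruction, scale-free networks and classification are treated afterwards.

## 2 Basic Concepts

Networks are simple undirected graphs with $N$ vertices and $M$ edges. The *ring* $R_d(i)$ is the set of vertices at distance $d$ from $i$, and $n_d(i)$ is its size. Thus $n_0(i)=1$ and $n_1(i)=k_i$. In the terms of [1], $n_d(i)$ is the product of the hierarchical degree at distance $d-1$ and the divergence ratio at distance $d$.

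The *profile* of $i$ at *depth* $L$ is $(n_1(i),\dots,n_L(i))$. It is encoded by the *ring polynomial*

$$f_i(z)=\sum_{d\ge0}n_d(i)z^d .$$

Throughout, $\equiv$ denotes equality modulo $z^{L+1}$, and $z^\infty=0$. A cycle is *short* if its length is at most $2L$.

The feature vector $\vec\mu_L$ is the lexicographically sorted list of the $N$ profiles. The *extended* vector $\vec\mu_L^{\,+}$ also records, for each vertex and each $d\le L$, the number of edges inside $R_d(i)$ and the number between $R_{d-1}(i)$ and $R_d(i)$. It determines all the hierarchical degrees, hierarchical clustering coefficients, convergence and divergence ratios, and intra-ring and inter-ring degrees of vertices that involve only these rings.

A network $G$ is *represented* by a feature vector if every simple graph with the same vector is isomorphic to $G$. A graph with the same $\vec\mu_L$ as $G$ can be relabeled so that the profiles agree vertex by vertex. We then call it a *replica* of $G$.

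**Table 1.** Basic symbols.

| Symbol | Concept |
|---|---|
| $k_i$, $\nu(i)$ | Degree and set of neighbors of vertex $i$ |
| $d_{ij}$, $d_K(i,j)$ | Distance in the network, and in a subgraph $K$ |
| $a_{ij}$ | Element of the adjacency matrix |
| $e(S)$ | Number of edges inside the vertex set $S$ |
| $N_k$, $P(k)$ | Number of vertices of degree $k$, and limit of $N_k/N$ |
| $\Delta$ | Bound on the degrees |
| $\theta$ | Branching factor $\langle k(k-1)\rangle/\langle k\rangle$ |
| $\rho$ | Limit of the maximum subgraph density |

## 3 Generalized Random Graphs

### 3.1 The Model

Let $G$ be uniformly distributed over the simple graphs with degrees $k_1,\dots,k_N$. We assume the following:

- All degrees are at least 3.
- $N_k/N\to P(k)$, and the mean square degree converges to $\sum_k k^2P(k)<\infty$.
- The distribution $P$ is not concentrated on a single value.

Except in Sections 3.2, 4.1 and 8, the degrees are also bounded by a constant $\Delta$, which is necessarily at least 4. An event holds *with high probability* (w.h.p.) if its probability tends to 1 as $N\to\infty$.

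The network can be generated by attaching $k_i$ *stubs* to vertex $i$, pairing the stubs uniformly, and conditioning on the result being simple. The probability of being simple is bounded away from zero when $\sum_ik_i^2=O(N)$ [12]. We may therefore estimate probabilities and expectations in the pairing model.

For bounded degrees, Anantharam and Salez [13, Theorem 3] proved that $\max_S e(S)/|S|$ converges in probability to a constant $\rho$ depending only on $P$. It satisfies $3/2<\langle k\rangle/2\le\rho\le\Delta/2$. For a constant $h>0$, define

$$L(h)=\left\lceil 2\sqrt{h\ln N/\ln\theta}\,\right\rceil ,\qquad\text{so that}\qquad \theta^{L(h)^2/4}=N^{h+o(1)}. \tag{1}$$

**Theorem 1.** *Let the degrees be bounded and let $0<\varepsilon<1/10$. With high probability:*

*(a) $G$ is represented by $\vec\mu_L$ for every $L\ge L(2\rho+\varepsilon)$;*

*(b) $G$ is not represented by $\vec\mu_L^{\,+}$, and hence not by $\vec\mu_L$, for any $L\le L(\rho-\varepsilon)$.*

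Increasing the depth only adds information, so it suffices to treat the two extreme depths. In all that follows, $L=L(h)$ for a fixed $h$, and

$$u_0=\exp\big((\ln N)^{2/3}\big).$$

Note that $e^{O(L)}\le u_0=N^{o(1)}$ for large $N$.

### 3.2 Growth of the Rings

Consider the Galton–Watson process in which an individual has $k-1$ children with probability $q_k=kN_k/2M$. Its mean $\theta_N$ tends to $\theta$. Let $Z_0=1,Z_1,\dots$ be the generation sizes, and put $Z(z)=\sum_tZ_tz^t$.

**Lemma 1.** *For fixed $s$, every value of $(Z_0,\dots,Z_{L-s})$ has probability at most $N^{-h+o(1)}$.*

*Proof.* Fix a small $\delta>0$ and condition on $Z_t=x$. The offspring law has two values of probability bounded away from zero. By the Kolmogorov–Rogozin inequality [14], every value of $Z_{t+1}$ therefore has probability at most $C/\sqrt x$. Hoeffding's inequality [15], applied to the offspring numbers truncated at a large constant, gives $\Pr(Z_{t+1}<(\theta-\delta)x)\le e^{-cx}$. Here $C$ and $c>0$ do not depend on $N$.

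Any attainable sequence $(x_t)$ has $x_t\ge2^t$. Put $t_0=\lceil(\ln N)^{1/4}\rceil$. If $x_{t+1}<(\theta-\delta)x_t$ for some $t\ge t_0$, that transition alone has probability at most $\exp(-c2^{t_0})\le N^{-h}$. Otherwise the sequence has probability at most

$$\prod_{t=t_0}^{L-s-1}C(\theta-\delta)^{-(t-t_0)/2}=(\theta-\delta)^{-(1-o(1))L^2/4}.$$

Since $\delta$ is arbitrary, the claim follows from Eq. (1). ∎

The process is related to the network as follows. Suppose that edges are exposed one at a time, and that only $N^{o(1)}$ are exposed in total. Each stub is then joined to a previously unseen vertex of degree $k$ with probability at most $q_k(1+N^{-1+o(1)})$. Consequently, *any prescribed forest of $N^{o(1)}$ new vertices appears with at most twice its probability under independent Galton–Watson processes.* We call this the *branching comparison*.

### 3.3 Small Subgraphs

An *ear* of a subgraph $K$ is a walk with at most $2L+1$ distinct edges, none of them in $K$. It starts in $K$, passes through distinct new vertices, and ends in $K$ or at one of its own earlier vertices. A single edge between vertices of $K$ is an ear.

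A *frame* is a subgraph obtained from a set $U$ of $u$ isolated *roots* by successively adding $j$ ears. Ears meet roots only at their ends, so

$$\sum_{v\in U}\deg_K(v)\le 2j. \tag{2}$$

A frame is *closed* if it has no further ear in $G$. Every frame extends to a closed one.

An ear of length $\ell$ is specified by its first and last stubs, together with two stubs at each of $\ell-1$ new vertices. This gives at most $\Delta^2(u+2Lj)^2(N\Delta^2)^{\ell-1}$ choices. Each of its $\ell$ edges is present with conditional probability at most $1/N$. Hence, uniformly for $u\le u_0$ and $j\le2u_0$,

$$\mathbb E[\text{number of frames with $u$ roots and $j$ ears}]\le N^u\left(\frac{e^{O(L)}(u+2Lj)^2}{N}\right)^{j}=N^{u-j+o(j)}. \tag{3}$$

**Lemma 2.** *There is $\alpha>0$ such that w.h.p.:*

*(i) every frame with $u\le u_0$ roots has $j\le(1+\frac1{3\Delta})u$ ears, and in particular $j\le u$ when $u<3\Delta$;*

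*(ii) at most $\exp((\ln N)^{3/5})$ vertices $i$ are such that $\{i\}$ has an ear;*

*(iii) every set $S$ of at most $\alpha N$ vertices has $e(S)\le\frac75|S|$.*

*Proof.* For (i), sum Eq. (3) over $u$ with $j=\lfloor(1+\frac1{3\Delta})u\rfloor+1$. The terms are at most $N^{-u/(3\Delta)+o(u)}$. For (ii), apply Markov's inequality to Eq. (3) with $u=j=1$, where the bound is $e^{O(L)}$.

For (iii), put $t=\lfloor7s/5\rfloor+1$. The expected number of sets of size $s\le\alpha N$ spanning at least $t$ edges is at most

$$\binom Ns\frac{(\Delta s)^{2t}}{t!\,N^t}\le\big[C(s/N)^{2/5}\big]^s.$$

For small $\alpha$, the sum over $s$ tends to zero. ∎

In Sections 4–7, expected numbers of bad configurations are taken on the event described in Lemma 2.

A stub at a vertex of $K$ is *free* if $K$ does not use it. A vertex is free if it has a free stub. When $K$ is closed, exploration to depth $L$ from the free stubs produces disjoint trees, since any meeting would create an ear. Let $Z_\sigma(z)$ count the vertices in the tree of the stub $\sigma$ by generation, starting from the vertex to which $\sigma$ is joined. For every vertex $i$ of $K$,

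$$f_i\equiv\sum_{v\in K}z^{d_K(i,v)}\Big(1+z\sum_{\sigma\text{ free at }v}Z_\sigma\Big). \tag{4}$$

**Lemma 3.** *Fix $s\ge1$, a frame $K$ of size $N^{o(1)}$, and a system of linear congruences in the $Z_\sigma$ with rational polynomial coefficients. Suppose that $r$ columns of the system have the form $z^s\vec c_\sigma+O(z^{s+1})$, with the vectors $\vec c_\sigma$ linearly independent. Given that $G$ contains $K$, the probability that $K$ is closed and the system holds is at most $2N^{-r(h-o(1))}$.*

*Proof.* By the branching comparison, at the cost of a factor 2 the $Z_\sigma$ may be taken to be independent copies of $Z$. Condition on all but the $r$ selected ones. Some $r\times r$ submatrix of the selected columns is $z^s$ times a matrix that is invertible over the formal power series. The system therefore fixes each of the $r$ series modulo $z^{L+1-s}$. Apply Lemma 1 to each. ∎

## 4 Rings and Cycles

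### 4.1 A Conservation Law

For a set $B$ of $k_i$ vertices other than $i$, define

$$F_i(B)=\big(1+(k_i-1)z^2\big)f_i-z\sum_{b\in B}f_b-(1-z^2). \tag{5}$$

On a tree, $F_i(\nu(i))=0$ is the classical recurrence for non-backtracking walks (e.g., [16]). We need its exact error on an arbitrary graph.

For $v\ne i$ in the component of $i$, let $x_v\ge1$ and $y_v\ge0$ be the numbers of neighbors of $i$ at distances $d_{iv}-1$ and $d_{iv}$ from $v$, respectively. Put

$$\Phi_i=\sum_{v\ne i}z^{d_{iv}}\big[(x_v-1)(1+z)+y_vz\big]. \tag{6}$$

Its coefficients are non-negative integers. Let $\|\Phi_i\|$ be their sum up to order $z^L$.

**Lemma 4.** *In every simple graph without isolated vertices:*

*(i) $F_i(\nu(i))=-(1-z)\Phi_i$;*

*(ii) $F_i(\nu(i))\equiv0$ if and only if $i$ lies on no short cycle;*

*(iii) $\sum_i\|\Phi_i\|$ is determined by $\vec\mu_L$.*

*Consequently, in any replica of $G$, the number of vertices on short cycles is at most $\sum_i\|\Phi_i\|$ evaluated in $G$.*

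*Proof.* (i) The vertex $i$ itself contributes $1-z^2$ to the first two terms of Eq. (5). A vertex $v$ at distance $d\ge1$ contributes

$$(1+(k_i-1)z^2)z^d-z\big[x_vz^{d-1}+y_vz^d+(k_i-x_v-y_v)z^{d+1}\big].$$

This equals $-(1-z)z^d[(x_v-1)(1+z)+y_vz]$.

(ii) We have $\Phi_i\not\equiv0$ exactly when some $v$ has $x_v\ge2$ and $d_{iv}\le L$, or has $y_v\ge1$ and $d_{iv}\le L-1$. In either case, geodesics to $v$ from two different neighbors of $i$ avoid $i$ and close a short cycle through it.

Conversely, suppose that there is no such $v$. Every $v\neq i$ within distance $L$ then has a unique nearest vertex $\pi(v)$ in $\nu(i)$. A short cycle through $i$ would contain consecutive vertices $v,w$ with

$$\pi(v)\ne\pi(w),\qquad d_{iv}\le d_{iw},\qquad d_{iv}+d_{iw}\le2L-1.$$

The vertex $\pi(v)$ is within distance $d_{iv}$ of $w$. Hence either $x_w\ge2$, or $y_w\ge1$ and $d_{iw}\le L-1$. Both are excluded.

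(iii) Sum (i) over $i$ and use $\sum_i\sum_{b\in\nu(i)}f_b=\sum_bk_bf_b$. The resulting expression for $\sum_i\Phi_i$ involves only degrees and ring polynomials. ∎

### 4.2 Ambiguous Vertices

A vertex $i$ is *$m$-ambiguous*, with $m\ge1$, if $F_i(B)\equiv0$ for some $B$ with $|B\setminus\nu(i)|=m$.

**Lemma 5.** *The expected number of $m$-ambiguous vertices is at most $N^{m+1-h+o(1)}$. The expected number of pairs of vertices with equal profiles is at most $N^{2-h+o(1)}$.*

*Proof.* Take the roots $U=\{i\}\cup\nu(i)\cup B$, so that $u=1+k_i+m<3\Delta$. Add the $k_i$ edges at $i$ as ears, and extend to a closed frame $K$. By Lemma 2(i), $k_i\le j\le u$.

Some vertex $v$ belonging to exactly one of $\nu(i)$ and $B$ is free. Otherwise the $2m$ such vertices would all have degree at least 3 in $K$, and the left side of Eq. (2) would be at least

$$k_i+(k_i-m)+6m>2u\ge 2j.$$

Substitute Eq. (4) into Eq. (5). For a free stub $\sigma$ at $v$, the coefficient of $Z_\sigma$ is

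$$z\Big[(1+(k_i-1)z^2)z^{d_K(i,v)}-z\sum_{b\in B}z^{d_K(b,v)}\Big]=\pm z^2+O(z^3).$$

There are $O(1)$ choices of $i$ and $B$ within $U$. Since $u-j\le m+1$, the first claim follows from Eq. (3) and Lemma 3.

For the second claim, take two roots $i,i'$. Their closed frame has $j\le2$, so by Eq. (2) one of them is free. A free stub there has coefficient $\pm z+O(z^2)$ in $f_i-f_{i'}$, and the same two estimates apply. ∎

## 5 Perturbation Analysis

A replica $G'$ has the same degrees as $G$, so it is a degree-preserving rewiring of $G$. Let $U$ be the set of vertices whose neighborhoods differ in the two graphs. Each $i\in U$ loses $m_i\ge1$ edges and gains $m_i$ edges, and all these edges lie inside $U$. We exclude small rewirings first, and then show that every replica would have to be a small rewiring.

### 5.1 Small Rewirings

**Lemma 6.** *If $h>2$, then w.h.p. $G$ has no replica with $1\le|U|\le u_0$.*

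*Proof.* Take $U$ as the set of roots, add the removed edges as ears, and extend to a closed frame $K$. By Lemma 2(i), $j\le13u/12$. Let $K'$ be the result of applying the rewiring to $K$. Equation (4) holds in $G'$ with $K'$ in place of $K$ and with the same $Z_\sigma$. Equality of the profiles thus gives

$$\sum_{v\in K}\big(z^{d_K(i,v)}-z^{d_{K'}(i,v)}\big)\Big(1+z\sum_{\sigma\text{ free at }v}Z_\sigma\Big)\equiv0\qquad(i\in U).$$

For a free stub at a root $v$, the corresponding column is $z^2(a_{iv}-a'_{iv})_{i\in U}+O(z^3)$. Let $r$ be the rank of the matrix $(a_{iv}-a'_{iv})$, with $v$ restricted to the free roots. We bound $r$ from below in two ways.

*First bound.* A root that is not free has degree at least 3 in $K$. By Eq. (2) there are at most $2j/3$ such roots, so at least $u/4$ roots are free. Each column is nonzero, and each row and column has at most $2\Delta$ nonzero entries. A basis of $r$ columns touches at most $2\Delta r$ rows, and every column touches one of those rows. Hence

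$$r\ge \frac{u}{16\Delta^2}.$$

*Second bound.* Call a root *pendant* if it has degree one in $K$. Such a root is free, its only edge in $K$ is a removed edge, and its column has exactly two nonzero entries. Let $Y\subseteq U$ be the set of neighbors in $K$ of the pendant roots. By Eq. (2),

$$2(u-j)\le\sum_{v\in U}\big(2-\deg_K(v)\big)\le2|Y|.$$

To see the last inequality, group each non-pendant $y\in Y$ with its pendant neighbors. Each group contributes at most 2. Two adjacent pendant roots contribute 2 and both belong to $Y$. All remaining terms are non-positive.

A basis chosen among the pendant columns must touch every row in $Y$. Therefore

$$r\ge |Y|/2\ge(u-j)/2.$$

*Counting.* Given $K$, the removed and added edges can be chosen in at most $2^ju^{2j}=N^{o(u)}$ ways. By Eq. (3) and Lemma 3, the expected number of replicas with given $u$ and $j$ is at most

$$N^{u-j+o(u)}N^{-r_0(h-o(1))},\qquad r_0=\max\Big\{\frac{u-j}2,\ \frac u{16\Delta^2}\Big\}.$$

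This is at most $N^{-(h-2-o(1))u/(16\Delta^2)}$. The sum over $u\ge1$ and $j\le2u$ tends to zero. ∎

### 5.2 Arbitrary Rewirings

*Proof of Theorem 1(a).* Put $h=2\rho+\varepsilon>3$, and let $m_0$ be the largest integer smaller than $h$. With high probability, Lemmas 2 and 6 apply and the following also hold:

- Every subgraph of $G$ has average degree at most $m_0+1-\varepsilon/2$.
- Only $o(N)$ vertices are $m$-ambiguous for some $m\le m_0$, by Lemma 5.
- No vertex is 1-ambiguous or 2-ambiguous, again by Lemma 5.

Let $G'$ be any replica, and let $C'$ be the set of its vertices on short cycles. In $G$ we have $\|\Phi_i\|\le e^{O(L)}$ for every $i$, and $\|\Phi_i\|=0$ unless $\{i\}$ has an ear. Lemmas 2(ii) and 4 give $|C'|\le u_0/15$.

If $i\in U\setminus C'$, then Lemma 4(ii) applied to $G'$ shows that $F_i(\nu'(i))\equiv0$, where $\nu'(i)$ is the neighborhood in $G'$. The ring polynomials of the two graphs are congruent, so $i$ is $m_i$-ambiguous in $G$.

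The removed edges form a subgraph of $G$ on $U$ with degrees $m_i$. By the bound on average degrees, a fraction at least $\varepsilon/(2m_0+2)$ of $U$ has $m_i\le m_0$. Each of these vertices lies in $C'$ or among the $o(N)$ ambiguous ones. Therefore $|U|=o(N)$.

Lemma 2(iii) now gives $\sum_{i\in U}m_i\le\frac{14}5|U|$. Thus at least $|U|/15$ vertices of $U$ have $m_i\le2$, and all of them must lie in $C'$. It follows that $|U|\le15|C'|\le u_0$. By Lemma 6, $U$ is empty and $G'=G$. ∎

## 6 Minimum Depth

The obstruction at smaller depths comes from the densest subgraph, whose edges carry more information than the profiles of its vertices. The same subgraph governs the threshold for matching correlated random graphs [17].

*Proof of Theorem 1(b).* Put $h=\rho-\varepsilon>1$ and $\beta=\rho-\varepsilon/2>7/5$. Call a profile *typical* if $n_1\le\Delta$ and

$$n_d\le\theta_N^d\ln N\quad(d\le L),\qquad |n_{d+1}-\theta_Nn_d|\le\sqrt{n_d}\,\ln N\quad(1\le d<L).$$

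The number of typical profiles is at most

$$\Delta\prod_{d<L}\big(2\theta_N^{d/2}(\ln N)^{3/2}+1\big)=N^{h+o(1)}.$$

By the inequalities of Markov and Chebyshev, a Galton–Watson tree whose root has $k_i$ children has an atypical profile with probability $O(L/\ln N)=o(1)$.

Call a vertex *exceptional* if $\{i\}$ has an ear or its profile is atypical. For any other vertex the ball of radius $L$ is a tree, so the profile determines the extended measurements. By the branching comparison and Lemmas 2 and 5, there is a sequence $\eta_N\to0$ such that w.h.p.:

- at most $\eta_NN$ vertices are exceptional;
- at most $\eta_NN$ vertices share their profile with another vertex;
- some set $S$ has $e(S)\ge\beta|S|$ and $|S|>\alpha N$.

Call a simple pairing *good* if it has these three properties and is represented by $\vec\mu_L^{\,+}$. It suffices to show that good pairings have total probability $o(1)$.

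Fix a set $S$ with $|S|>\alpha N$, and a set $H$ of $2t$ stubs in $S$ with $t\ge\beta|S|$. Condition on $H$ being paired within itself, and on the pairing of all other stubs. The pairing of $H$ is then uniform among

$$(2t-1)!!\ge t!\ge N^{\beta|S|}e^{-O(N)}$$

possibilities. For each good outcome, record the set of exceptional vertices, their extended measurements, and the profiles of the other vertices of $S$. The extended measurements of one vertex take $e^{O(L^2)}=N^{O(1)}$ values. Hence there are at most $N^{h|S|+o(N)}$ records.

The record determines all remaining profiles. Indeed, a non-exceptional vertex $i\notin S$ has known neighbors and satisfies $F_i(\nu(i))\equiv0$. This expresses $n_d(i)$ through ring sizes of smaller index, so induction on $d$ recovers every profile. The extended measurements of all labeled vertices follow.

Two good outcomes with the same record are therefore isomorphic. An isomorphism between them preserves profiles, so it can move only the vertices that share a profile. Each labeled graph arises from at most $(\Delta!)^N$ pairings. Thus each record corresponds to at most $\lfloor\eta_NN\rfloor!\,(\Delta!)^N=N^{o(N)}$ good outcomes.

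The conditional probability of a good outcome is consequently at most

$$N^{-(\beta-h)|S|+o(N)}\le N^{-\varepsilon\alpha N/2+o(N)}.$$

There are only $e^{O(N)}$ choices of $S$ and $H$, and the result follows. ∎

## 7 Network Reconstruction

A larger constant in the depth makes the inverse mapping computable in polynomial time.

**Theorem 2.** *Let the degrees be bounded by $\Delta$ and let $h>\Delta+1$. There is an algorithm running in time $N^{\Delta+1+o(1)}$ which, given $\vec\mu_{L(h)}$, w.h.p. returns a graph isomorphic to $G$.*

*Proof.* Identify the vertices with the entries of the list. The algorithm has two stages.

*Edges outside short cycles.* For each $i$, test $F_i(B)\equiv0$ for all sets $B$ of $k_i$ other vertices. By Lemma 5, w.h.p. no vertex is ambiguous. By Lemma 4(ii), the only solution is then $\nu(i)$ if $i$ lies on no short cycle, and there is no solution otherwise. This identifies the set $C$ of vertices on short cycles, and all edges with an end outside $C$. By Lemma 2(ii), $|C|=N^{o(1)}$ w.h.p., and the algorithm stops if that bound fails.

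Lemma 2(i) implies that the short cycles are disjoint, since a common vertex would be the root of a frame with two ears. It also implies that the union of at most five short cycles is a closed frame, with one root and one ear per cycle. Thus only the edges of the short cycles remain unknown.

*Edges of short cycles.* For $v\in C$, compute the ring polynomial $T_v$ of $v$ in the graph of known edges. By closedness, $T_v\equiv1+z\sum_\sigma Z_\sigma$, the sum being over the stubs of $v$ outside its cycle. For $i\in C$, Eq. (4) becomes $f_i\equiv\sum_vz^{d_{iv}}T_v$, with $v$ ranging over the cycle of $i$.

Let $p,q$ be the neighbors of $i$ on this cycle. Substitution gives

$$(1+z^2)f_i-z(f_p+f_q)-(1-z^2)T_i\equiv-(1-z)\Psi, \tag{7}$$

because all terms cancel except those of the vertices opposite to $i$. Explicitly:

- If the cycle has length $2s$, then $\Psi=z^s(1+z)T_w$, where $w$ is the opposite vertex.
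- If it has length $2s-1$, then $\Psi=z^s(T_w+T_{w'})$, where $w,w'$ are the two opposite vertices.

In both cases $2\le s\le L$.

The algorithm tests Eq. (7) for all distinct $i,p,q\in C$, all $w,w'\in C$, all $2\le s\le L$, and both forms of $\Psi$. It adds the edges $ip$ and $iq$ whenever a test succeeds. Every missing edge is found in this way.

It remains to exclude a successful test in which, say, $p$ is not adjacent to $i$. Let $K$ be the union of the cycles through $i,p,q,w,w'$. The vertex $p$ is free in $K$, since its degree is at least 3. The coefficient of $T_p$ is $-z+O(z^2)$ on the left of Eq. (7) and $O(z^2)$ on the right. By Lemma 3, the test succeeds with probability at most $N^{-h+o(1)}$.

By Eq. (3) with $u=j\le5$, the expected number of such frames is $N^{o(1)}$, and each gives $L^{O(1)}$ tests. Hence w.h.p. no false edge is added. The first stage dominates the running time. ∎

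## 8 Scale-free Networks

We now drop the bound on the degrees and keep the other assumptions of Section 3.1. This includes power laws $P(k)\sim k^{-\gamma}$ with $\gamma>3$. The conservation law still applies, because it holds in every graph.

**Theorem 3.** *Fix an integer $\kappa\ge3$ and $h>\kappa$. With high probability, every replica of $G$ at depth $L(h)$ gives the correct neighborhood to all but $o(N)$ of the vertices of degree at most $\kappa$. In particular, it contains all but $(\langle k^2\rangle/\kappa+o(1))N$ of the edges of $G$.*

*Proof.* By Lemma 4, it suffices to show that w.h.p. $\sum_i\|\Phi_i\|=o(N)$, and that only $o(N)$ vertices of degree at most $\kappa$ are ambiguous. The last assertion then follows from $\sum_{k_i>\kappa}k_i\le\sum_ik_i^2/\kappa$.

*Cycles.* By Eq. (6), $\|\Phi_i\|\le2\sum_v(x_v-1+y_v)$, where the sum is over $1\le d_{iv}\le L$. Fix a geodesic from $i$ to $v$. From each of the other $x_v-1+y_v$ neighbors $b$ counted here, follow a geodesic towards $v$ until it meets the fixed one. This produces a cycle of length at most $2L+1$ with a marked edge $ib$, together with a possibly empty tail ending at $v$. The marked subgraph determines $(i,v,b)$.

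Such a subgraph has as many edges as vertices, and at most one vertex of degree three. In its expected count, each edge contributes a factor $O(1/N)$. Each vertex of degree one or two contributes at most $\sum_ik_i^2=O(N)$, and a vertex of degree three contributes at most $\sum_ik_i^3=O(N^{3/2})$. There are $O(L^3)$ shapes, so

$$\mathbb E\sum_i\|\Phi_i\|\le e^{O(L)}\sqrt N=o(N).$$

*Ambiguity.* Fix $i$ with $k_i\le\kappa$, and consider its ball of radius $(2\kappa+3)L$. By the same count, the ball has expected size $e^{O(L)}$ and contains a cycle with probability at most $e^{O(L)}N^{-1/2}$. So w.h.p. it is a tree with at most $u_0$ vertices.

Suppose that this holds, and that $F_i(B)\equiv0$ for some $B\ne\nu(i)$. Only the balls of radius $L-1$ around the vertices of $B$ enter Eq. (5). That equation forces each of them to have $O(u_0)$ vertices, and hence $O(u_0^2)$ edges.

For some $q\in\{1,\dots,\kappa+1\}$, no vertex of $B$ has its distance from $i$ in the interval $(2qL,2(q+1)L]$. Split $B$ accordingly into a near part $B_1$ and a far part $B_2$. The balls of radius $L-1$ around $B_2$ are disjoint from the ball of radius $(2q+1)L$ around $i$.

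Fix $q$ and $B_2$, for which there are $O(N^\kappa)$ choices. Expose the balls around $B_2$, abandoning the choice if they are too large. This fixes their contribution to Eq. (5). By the branching comparison, at the cost of a factor 2 the ball around $i$ may then be replaced by a Galton–Watson tree.

Fix next the largest depth $t$ of a vertex of $\nu(i)\cup B_1$. Condition on the tree down to depth $t$, and choose $B_1$. Together, $t$ and $B_1$ have $O(Lu_0^\kappa)=N^{o(1)}$ possible values.

Some vertex $v$ at depth $t$ belongs to exactly one of $\nu(i)$ and $B$. If $t\ge2$, take a deepest vertex of $B_1$. If $t=1$, take a vertex of $\nu(i)\setminus B$. The subtree rooted at $v$ is an independent copy of the process $Z$, and no vertex of $B_1$ lies strictly below $v$. Its series enters $F_i(B)$ with coefficient $\pm z+O(z^2)$. Given the rest of the tree, the congruence therefore fixes this series modulo $z^L$. By Lemma 1 this has probability at most $N^{-h+o(1)}$.

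Altogether, $i$ is ambiguous with probability at most $o(1)+N^{\kappa-h+o(1)}=o(1)$, uniformly in $i$. Markov's inequality completes the proof. ∎

## 9 Measurement Selection and Network Classification

A common classification task is to decide whether a network is a generalized random graph or comes from a more structured model. Since Theorem 1 holds against all competing graphs, it provides a choice of features that does not depend on the second model.

**Corollary 4.** *Let the first class be the model of Theorem 1, and let the second be any probability distribution on simple graphs with $N$ vertices. Let $L\ge L(2\rho+\varepsilon)$. The Bayes error based on $\vec\mu_L$ exceeds the Bayes error based on any isomorphism-invariant measurements by at most $o(1)$. The bound is uniform in the second class and in the prior probabilities.*

*Proof.* Consider an optimal rule that observes the whole network up to isomorphism. Let $\mathcal A$ be the set of networks that it assigns to the first class. Let $\mathcal A'\subseteq\mathcal A$ consist of those that are represented by $\vec\mu_L$.

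Membership in $\mathcal A'$ depends only on $\vec\mu_L$. Replacing $\mathcal A$ by $\mathcal A'$ cannot increase the error on the second class. On the first class it increases the error by at most the probability of not being represented, which is $o(1)$ by Theorem 1(a). ∎

The second class may be, for instance, a small-world, geographical or modular model, or any progressively rewired version of a given network. The corollary concerns the information in the features. It does not say that the optimal rule is easy to estimate.

## 10 Concluding Remarks

Hierarchical measurements were introduced as descriptors of connectivity. For sparse generalized random graphs, the simplest of them already contain the whole network, and only about $\sqrt{\ln N}$ rings per vertex are needed. Supplying hierarchical degrees and clustering coefficients as well can reduce the required depth by at most a factor $\sqrt2$ asymptotically. Table 2 summarizes the results.

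**Table 2.** Summary of the results at depth $L(h)$.

| Degrees | Condition | Conclusion (w.h.p.) | Statement |
|---|---|---|---|
| Bounded | $h<\rho$ | Even the extended vector is not invertible | Theorem 1(b) |
| Bounded | $h>2\rho$ | Ring sizes determine the network | Theorem 1(a) |
| Bounded | $h>\Delta+1$ | Inversion in polynomial time | Theorem 2 |
| Finite variance | $h>\kappa$ | All but $(\langle k^2\rangle/\kappa+o(1))N$ edges are determined | Theorem 3 |

Several questions remain open. The range $\rho\le h\le2\rho$ is not settled, and the argument of Section 6 suggests that the threshold is $h=\rho$. Exact recovery with unbounded degrees has not been proved, and vertices of degree one or two have been excluded. Regular networks require different ideas, because almost all of their profiles coincide at the depths considered here.
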